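# A short proof of Acuaviva's theorem on tensor products with spaces with few operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $E$ and $F$ be separable Banach spaces, and let $X$ be a non-separable Banach space with few operators. Acuaviva proved that every operator $T:E\hat\otimes_\alpha X\to F\hat\otimes_\varepsilon X$ is uniquely of the form $U\otimes I+S$, where $S$ has separable range. We give a half-page proof in which $U$ is written down as a single slice of $T$. The proof uses no estimates and no reduction to a special case. It also yields the exact norm of $U$ and, without local reflexivity, an extension due to Daws.

## 1. Introduction

Banach spaces are real or complex, and *operator* means bounded linear map. A non-separable Banach space $X$ has *few operators* if every operator on $X$ is a scalar multiple of the identity plus an operator with separable range. Such spaces were constructed by Shelah [6] under the diamond principle and by Shelah and Steprāns [7] in ZFC. Koszmider and Laustsen [3] gave a ZFC example of the form $C_0(L)$.

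Write $\varepsilon$ for the injective tensor norm. A norm $\alpha$ on $E\otimes X$ is a *reasonable crossnorm* if $\alpha\ge\varepsilon$ and $\alpha(e\otimes x)=\|e\|\|x\|$ for all $e$ and $x$. Every uniform crossnorm has these properties [5, §6.1]. The completion of $E\otimes X$ under $\alpha$ is denoted by $E\hat\otimes_\alpha X$.

**Theorem 1** (Acuaviva [1, Theorem 1.1], stated there for uniform crossnorms). *Let $E$ and $F$ be separable Banach spaces, let $X$ be a non-separable Banach space with few operators, and let $\alpha$ be a reasonable crossnorm on $E\otimes X$. Then every operator $T:E\hat\otimes_\alpha X\to F\hat\otimes_\varepsilon X$ can be written uniquely as*
$$T=U\otimes I+S,$$
*where $U:E\to F$ is an operator and $S$ has separable range.*

**Previous results.** Assuming Ostaszewski's principle $\clubsuit$, Candido [2] proved this for a particular space $X=C_0(L)$, with $\alpha=\varepsilon$ and with $E,F$ spaces of continuous functions on countable ordinals.

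The only proof of the full theorem known to me is Acuaviva's, which has two stages. For $F=C(M)$, with $M$ compact metric, it constructs each function $Ue$ on a dense subset of $M$, extends it by uniform continuity, and proves that $U$ is linear and bounded. For general $F$, it embeds $F$ in $C[0,1]$ and shows by approximation that $U$ takes its values in $F$.

A note added in proof to [1] reports an extension by M. Daws. There the target is $F\hat\otimes_\alpha X$, where $\alpha$ is a uniform crossnorm and $F$ has the bounded approximation property. According to the note, the argument uses slice maps, and it uses the principle of local reflexivity to construct $U$. I know that argument only from this description. Because of its hypothesis on $F$, the extension does not contain Theorem 1.

**What is new.** The contribution of this note is a simpler proof. We observe that one vector $x_0\in X$ and one functional $\varphi\in X^*$ give the whole of $U$, through the formula
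$$Ue=(I\otimes\varphi)\,T(e\otimes x_0).$$
Taken as a definition, this makes $U$ linear, bounded and $F$-valued from the outset. Both the pointwise construction of $U$ and the entire second stage disappear.

From [1] we keep the coordinate operators of $T$, the separable subspace $Y$ that they determine, and the final inclusion in a space of continuous $Y$-valued functions. Functionals annihilating $Y$ also appear in [1], where they are used to prove estimates. The use of slice maps in this problem is due to Daws.

## 2. Notation and standard facts

Let $K$ be the closed unit ball of $F^*$ with the weak\* topology. Since $F$ is separable, $K$ is compact and metrizable [4, Theorems 3.15 and 3.16].

Regard $u=\sum_i f_i\otimes x_i\in F\otimes X$ as the continuous function $u(k)=\sum_i k(f_i)x_i$ from $K$ to $X$. The definition of the injective norm then reads
$$\varepsilon(u)=\sup_{k\in K}\ \sup_{\varphi\in B_{X^*}}|\varphi(u(k))|=\sup_{k\in K}\|u(k)\|.$$
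Thus $F\hat\otimes_\varepsilon X$ is a closed subspace of $C(K,X)$.

For an operator $U:E\to F$ and a functional $\varphi\in X^*$, the same definition and the inequality $\alpha\geq\varepsilon$ give the usual operators
$$U\otimes I:E\hat\otimes_\alpha X\to F\hat\otimes_\varepsilon X,\qquad e\otimes x\mapsto Ue\otimes x,$$
$$I\otimes\varphi:F\hat\otimes_\varepsilon X\to F,\qquad f\otimes x\mapsto\varphi(x)f.$$
Their norms are at most $\|U\|$ and $\|\varphi\|$, respectively. Checking on elementary tensors shows that
$$k\big((I\otimes\varphi)u\big)=\varphi(u(k))\qquad(u\in F\hat\otimes_\varepsilon X,\ k\in K).\tag{1}$$

We also use the standard fact that *$C(K,Y)$ is separable whenever $Y$ is a separable Banach space*. To see this, choose for each $n$ a finite partition of unity $(h_{n,i})_i$ on $K$ with supports of diameter less than $1/n$, and a point $k_{n,i}$ in each support. Every $g\in C(K,Y)$ is uniformly continuous, so it is the uniform limit of the sums $\sum_i h_{n,i}\,g(k_{n,i})$. Hence the countably many separable subspaces $h_{n,i}Y$ have dense span.

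## 3. Proof of Theorem 1

*Existence.* Choose countable dense sets $E_0\subseteq E$ and $K_0\subseteq K$. For $e\in E_0$ and $k\in K_0$, the map $x\mapsto T(e\otimes x)(k)$ is an operator on $X$. It therefore differs from some scalar operator $\lambda_{e,k}I$ by an operator with separable range. The closed span $Y$ of these countably many ranges is separable, and
$$T(e\otimes x)(k)-\lambda_{e,k}\,x\in Y\qquad(e\in E_0,\ k\in K_0,\ x\in X).\tag{2}$$

Since $Y\ne X$, the Hahn–Banach theorem gives $\varphi\in X^*$ and $x_0\in X$ with $\varphi|_Y=0$ and $\varphi(x_0)=1$. Define operators $U:E\to F$ and $S$ by
$$Ue=(I\otimes\varphi)\,T(e\otimes x_0),\qquad S=T-U\otimes I.\tag{3}$$

Let $e\in E_0$ and $k\in K_0$. Applying $\varphi$ to (2) with $x=x_0$, and using (1), gives $k(Ue)=\lambda_{e,k}$. So (2) says that
$$S(e\otimes x)(k)=T(e\otimes x)(k)-k(Ue)\,x\in Y\qquad(x\in X).$$
Since $K_0$ is dense and $Y$ is closed, $S(e\otimes x)\in C(K,Y)$ for all $e\in E_0$ and $x\in X$. These tensors $e\otimes x$ span a dense subspace of $E\hat\otimes_\alpha X$. Hence the range of $S$ lies in the closed subspace $C(K,Y)$ of $C(K,X)$, and so it is separable.

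*Uniqueness.* Suppose that $U\otimes I+S=U'\otimes I+S'$, where $S$ and $S'$ have separable range. For each $e\in E$, the subspace $\{(Ue-U'e)\otimes x:x\in X\}$ lies in the range of $S'-S$, so it is separable. If $Ue\neq U'e$, this subspace is isomorphic to the non-separable space $X$. Therefore $U=U'$, and then $S=S'$. ∎

## 4. Comparison with the original proof

The following steps of [1, §3] are no longer needed.

| Step in [1] | Why it is not needed |
|---|---|
| An estimate for linear combinations of the $\lambda_{e,k}$, with a test vector depending on the vectors $e$ involved (Lemma 3.4) | One pair $(x_0,\varphi)$ gives the identity $\lambda_{e,k}=k(Ue)$. |
| Uniform continuity and extension of $k\mapsto\lambda_{e,k}$ (Lemma 3.5) | Formula (3) defines $Ue$ directly. |
| Linearity and boundedness of $U$ (Lemma 3.6), the step at which Daws uses local reflexivity | $U$ is a composition of three operators. |
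| Reduction to $F=C[0,1]$ by the Banach–Mazur theorem | All separable $F$ are treated at once. |
| The approximation argument showing that $U(E)\subseteq F$ | The slice map $I\otimes\varphi$ takes values in $F$. |

No deeper result replaces these steps. The compactness and metrizability of $K$ are already the first step in the usual proof of the Banach–Mazur theorem. The Hahn–Banach theorem and the separability of $C(K,Y)$ are used in [1] as well.

## 5. Two consequences

This section is not needed for Theorem 1. Throughout, $E$, $F$ and $X$ are as in that theorem.

The construction in [1, Lemma 3.6] gives $\|U\|\le2\|T\|$. Formula (3) gives the exact value of $\|U\|$. A special case of the following equality is stated in [1, Remark 1.7].

**Corollary 2.** *In Theorem 1,*
$$\|U\|=\min\{\|T-R\|:R\text{ is an operator with separable range}\}.$$

*Proof.* Let $\eta>0$. In the proof of Theorem 1 we may take $\|\varphi\|=1$ and then choose $x_0$ with $\|x_0\|<1+\eta$. By (3), $\|U\|\le(1+\eta)\|T\|$. By uniqueness, $U$ does not depend on $\eta$, so $\|U\|\le\|T\|$.

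If $R$ has separable range, then $T-R$ has the same associated operator $U$. Hence $\|U\|\le\|T-R\|$. Equality holds for $R=S$, because $\|U\otimes I\|\le\|U\|$. ∎

Next we deduce Daws's extension from Theorem 1. Recall that a *uniform crossnorm* assigns a reasonable crossnorm to each pair of Banach spaces in such a way that $\|A\otimes B\|\le\|A\|\|B\|$ for all operators $A$ and $B$. A separable space $F$ has the *bounded approximation property* if some bounded sequence of finite-rank operators $A_n:F\to F$ converges pointwise to the identity.

**Corollary 3** (Daws, as reported in [1]). *Let $\alpha$ be a uniform crossnorm, and suppose that $F$ has the bounded approximation property. Then every operator $T:E\hat\otimes_\alpha X\to F\hat\otimes_\alpha X$ is uniquely of the form $U\otimes I+S$, where $U:E\to F$ is an operator and $S$ has separable range.*

*Proof.* Let $J:F\hat\otimes_\alpha X\to F\hat\otimes_\varepsilon X$ be the canonical contraction, and let $U$ be the operator that Theorem 1 associates with $JT$. Since $\alpha$ is uniform, $U\otimes I$ is bounded as a map into $F\hat\otimes_\alpha X$. Put $S=T-U\otimes I$. Then $JS$ has separable range.

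Any finite-rank operator on $F$ can be written as a finite sum $A=\sum_i k_i(\cdot)f_i$ with $k_i\in K$ and $f_i\in F$. Checking on elementary tensors gives
$$(A\otimes I)u=\sum_i f_i\otimes(Ju)(k_i)\qquad(u\in F\hat\otimes_\alpha X).$$
So the range of $(A\otimes I)S$ is a continuous image of the range of $JS$, and is separable.

Take $(A_n)$ as in the definition above. The operators $A_n\otimes I$ are uniformly bounded and converge to the identity on elementary tensors, hence pointwise on $F\hat\otimes_\alpha X$. The range of $S$ therefore lies in the closure of the union of the ranges of the operators $(A_n\otimes I)S$, which is separable. Uniqueness follows as in Section 3. ∎
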